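\documentclass[aps,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\igev}{\,{\rm GeV}^{-1}}

\begin{document}

\title{MAGPIE: a MAGnetic Photon-dIsappearance Experiment\\ for light axion-like particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Accelerator helioscopes such as PASSAT create an axion-like particle (ALP) and then convert it to a photon, so their signal is of fourth order in the ALP-photon coupling $g$. We propose to send individually tagged GeV photons through the magnet instead, and to count those that fail to reach a hermetic calorimeter. This signal is of second order in $g$, and per photon it is $10^6$ times the Primakoff signal of existing missing-energy searches. We derive the reach in closed form. We also show that orienting the magnet cells according to a Golay complementary pair extends the mass range without gaps, and comes within a factor of about 1.6 of the best uniform reach of any magnet with the same $\int B^2dz$. For $10^{16}$ electrons of 8~GeV and a dipole with the field and length of CAST, we project $g\simeq2.4\times10^{-8}\igev$ for masses up to 10~eV and $1.2\times10^{-7}\igev$ for all masses up to 100~eV. PASSAT is projected to reach $4\times10^{-6}\igev$ at CERN and about $10^{-6}\igev$ at DUNE. Between about 50 and 100~eV we know of no laboratory proposal with comparable reach. These figures assume a false-disappearance probability of $10^{-12}$ per photon, which we support with published veto studies and analytic estimates but have not simulated. At $10^{-10}$, a level that we extract for a calorimeter from NA64 data, they weaken by a factor of three.
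\end{abstract}

\maketitle

\section{Introduction and Motivations}

Most searches for the axion and for axion-like particles (ALPs) use the interaction
\begin{equation}
\mathcal{L}_{\rm int}=-\tfrac14\, g\, a F_{\mu\nu}\tilde F^{\mu\nu},
\end{equation}
which mixes an ALP $a$ of mass $m_a$ with the photon in a transverse magnetic field~\cite{Sikivie,RS}. Stellar evolution requires $g<6.6\times10^{-11}\igev$~\cite{Ayala}. That bound can be avoided when the ALP properties depend on the environment, which is the reason for testing the coupling with ALPs made in the laboratory~\cite{Jaeckel}.

Above 1~eV such tests are weak. The leading limit, from an X-ray light-shining-through-walls (LSW) experiment at SACLA, is $g<6.5\times10^{-6}\igev$ for $m_a<22$~eV~\cite{SACLA}. From there up to the keV scale, the limits are of order $10^{-4}\igev$~\cite{NOMAD,NA64alp}. Bonivento, Kim and Sinha proposed PASSAT, in which ALPs from a proton dump are converted in a helioscope magnet~\cite{PASSAT}. They project $4\times10^{-6}\igev$ for $m_a\lesssim100$~eV with $2\times10^{20}$ protons. A later version at DUNE reaches about $10^{-6}\igev$ at low mass, comparable to or better than the projections for ALP scattering at reactors~\cite{DUNE}.

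Regeneration searches have also been studied at the LHC~\cite{Kling}, at the Gamma Factory~\cite{GF}, and with high-power lasers~\cite{lasers}. The laser schemes quote $10^{-8}$ to $10^{-7}\igev$ below 6~eV, and one has an X-ray extension to higher mass. The most ambitious proposal sends the MeV undulator photons of the ILC through 4 to 20~km of magnets~\cite{ILC}. With centimetre-long poles it stays in phase up to 30--45~eV.

All of these proposals require two rare transitions. At $g=4\times10^{-6}\igev$ the CAST magnet converts one particle in $4\times10^7$, so PASSAT spends $2\times10^{20}$ protons to deliver roughly $10^8$ ALPs to it. The same magnet converts photons into ALPs, and photons can be delivered one at a time in much larger numbers. If each photon is tagged, its absence behind the magnet is already a signal. We call this arrangement MAGPIE.

Its ingredients are known. The missing-energy and missing-momentum methods, with their quadratic scaling in the coupling, are due to Refs.~\cite{Gninenko,Izaguirre}. They have been applied to ALPs produced on nuclei~\cite{Berlin,Dusaev,NA64alp} and to oscillations into hidden photons~\cite{Demidov}. At optical energies, photon loss in a magnet is sought through dichroism~\cite{MPZ}. What we add is a long evacuated magnet between the tag and the veto, a magnet code that covers a mass interval almost optimally, and a beam geometry intended to keep the longer apparatus hermetic.

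We first derive the signal rate and extract veto performance from existing work. We then describe the layout, its sensitivity and its backgrounds, and compare with earlier proposals. All calculations are analytic.

\section{Photon Production and Conversion}

\subsection{Tagged photons}

Let $N_e$ electrons of energy $E_0$ cross a radiator $t$ radiation lengths thick. In the complete-screening approximation, photons with energy fraction $y$ are emitted at the rate
\begin{equation}
\varphi(y)=\frac{4}{3y}-\frac43+y
\end{equation}
per radiation length and per unit $y$. They are absorbed at the rate $7/9$~\cite{PDG}.

Additional photons would fire the veto. We therefore count only events with exactly one photon above $10^{-3}E_0$. The rate for emitting above this threshold never exceeds
\begin{equation}
\Lambda=\int_{10^{-3}}^1\varphi\,dy=8.38 ,
\end{equation}
so the probability of no second emission is at least $e^{-\Lambda t}$. Averaged over the emission depth, the photon leaves the radiator with probability at least $e^{-7t/18}$, by convexity of the exponential. A conservative count of useful photons is thus
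\begin{equation}
N_\gamma=\epsilon N_e\, t\,e^{-(\Lambda+7/18)t}\int_{y_1}^{y_2}\varphi\,dy ,
\label{eq:Ng}
\end{equation}
where $[y_1,y_2]$ is the tagging window and $\epsilon$ is the acceptance times the selection efficiency. We take $t=0.1$, for which $t\,e^{-(\Lambda+7/18)t}=0.0416$. Angle brackets will denote averages over the photon energy $E=yE_0$ in this window, with weight $\varphi$.

\subsection{Conversion in a general magnet}

For $m_a\ll E$, a photon with polarization $\mathbf e$ converts with an amplitude of modulus $\tfrac g2|\mathbf e\cdot\tilde{\mathbf B}(q)|$~\cite{Sikivie,RS}, where
\begin{equation}
\tilde{\mathbf B}(q)=\int dz\,\mathbf B_\perp(z)e^{iqz},\qquad q=\frac{m_a^2}{2E}.
\end{equation}
Bremsstrahlung accepted symmetrically about the beam axis is unpolarized. Averaging over $\mathbf e$ gives the expected number of disappearances,
\begin{equation}
N_S=N_\gamma\langle P\rangle,\qquad
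P=\frac{g^2}{8}\left(|\tilde B_x|^2+|\tilde B_y|^2\right).
\label{eq:NS}
\end{equation}
For a uniform dipole of length $L$, with $\sinc x=\sin x/x$,
\begin{equation}
P_1=\frac{(gBL)^2}{8}\sinc^2\frac{qL}{2}.
\label{eq:P1}
\end{equation}

We use the CAST values adopted in Ref.~\cite{PASSAT}, $B=8.4$~T and $L=9.26$~m. Since $1~{\rm T\,m}=0.990$~GeV, we have $BL=77.0$~GeV, and at small mass
\begin{equation}
P_1=741\,(g\cdot{\rm GeV})^2 .
\label{eq:741}
\end{equation}
A photon absorbed in iron makes an ALP with probability $7.4\times10^{-4}(g\cdot{\rm GeV})^2$~\cite{Kling}, which is $10^6$ times less.

Corrections to Eq.~\eqref{eq:NS} are negligible. The expansion parameter $(gBL/2)^2$ is below $10^{-8}$ for the couplings considered. The QED refractive index in the field differs from unity by at most $7\times10^{-22}$~\cite{RS}, which shifts the phase by about $3\times10^{-3}$ at 100~GeV. The ALP decay length, $64\pi E/(g^2m_a^4)$, is astronomical.

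\subsection{A coded magnet}

Equation~\eqref{eq:P1} falls rapidly once $qL>2$. Periodic or helical fields restore coherence in a narrow band of $q$~\cite{vanBibber,Arias,Seong}, and must be retuned to scan in mass. A broad response can be obtained from the complementary sequences of Golay, Shapiro and Rudin~\cite{Golay}. Define polynomials by $U_0=V_0=1$ and
\begin{equation}
U_{k+1}=U_k+\zeta^{2^k}V_k,\qquad V_{k+1}=U_k-\zeta^{2^k}V_k .
\end{equation}
Each of $U_k$ and $V_k$ has $2^k$ coefficients, all equal to $\pm1$. For $|\zeta|=1$ the parallelogram identity shows that $|U_k|^2+|V_k|^2$ doubles at each step. Hence
\begin{equation}
|U_k(\zeta)|^2+|V_k(\zeta)|^2=2^{k+1}.
\label{eq:golay}
\end{equation}

Divide the magnet into $n=2^{k+1}$ identical cells with field profile $\beta(z)$ and spacing $d$, whose fields add linearly. Point the first $n/2$ cells along $\pm\hat x$, with the signs of $U_k$. Point the rest along $\pm\hat y$, with the signs of $V_k$. For $n=16$ the signs are
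\begin{align*}
\hat x&:\ (+,+,+,-,+,+,-,+),\\
\hat y&:\ (+,+,+,-,-,-,+,-).
\end{align*}
With $\zeta=e^{iqd}$ we have $\tilde B_x=\tilde\beta\,U_k(\zeta)$ and $\tilde B_y=\tilde\beta\,\zeta^{n/2}V_k(\zeta)$. Equations~\eqref{eq:NS} and \eqref{eq:golay} then give
\begin{equation}
P_n=\frac{g^2}{8}\,n\,|\tilde\beta(q)|^2 .
\label{eq:Pgen}
\end{equation}
The interference between cells cancels exactly in the sum over the two polarizations. This holds for every mass, spacing and cell profile.

For hard-edged cells of length $L/n$,
\begin{equation}
P_n=\frac{(gBL)^2}{8n}\sinc^2\frac{qL}{2n},
\label{eq:Pn}
\end{equation}
which contains Eq.~\eqref{eq:P1} as the case $n=1$. It follows that $P_n(\sqrt n\,g,\sqrt n\,m_a)=P_1(g,m_a)$. Coding therefore moves the whole sensitivity curve along a line of constant $g/m_a$, parallel to the QCD axion band.

\section{Reinterpretation of past experiments}
\label{sec:past}

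We write the total expected background as $N_B=bN_\gamma$, and call $b$ the false-disappearance probability. Existing work constrains the part of $b$ that is unrelated to the new magnet.

NA64 absorbed $9.37\times10^{11}$ electrons of 100~GeV in a calorimeter. It found no event with less than 47--50~GeV deposited and quiet vetoes, at a signal efficiency of 0.4--0.5~\cite{NA64}. An undetected bremsstrahlung photon above 55~GeV would have produced such an event, so these data test the photon veto.

To count those photons, let $\tau$ be the depth at which the primary electron first falls below $0.8E_0$. Give each emitted photon the weight $\min(E/E_0,0.2)$. The weights accumulated up to and including depth $\tau$ sum to at least 0.2. They accumulate at a mean rate of at most $\int_0^1\min(y,0.2)\,\varphi\,dy=0.555$ per radiation length. The mean of $\tau$ is therefore at least $0.2/0.555=0.36$.

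Before $\tau$, photons above 55~GeV are emitted at a rate of at least $\int_{55/80}^1\varphi\,dy=0.347$. Each electron thus supplies on average at least 0.125 of them. At 90\% C.L. the probability of missing one is
\begin{equation}
b_{\rm cal}<\frac{2.3}{0.4\times0.125\times9.37\times10^{11}}\simeq5\times10^{-11}.
\end{equation}
We round this up to $10^{-10}$, because the quoted efficiency refers to a dark-photon signal. The total background expected by NA64, 0.51 events, comes mostly from the beam line. Scaled to the 0.012 useful photons per electron of our 100~GeV benchmark, it also corresponds to $b<10^{-10}$.

LDMX will use an 8~GeV beam, a radiator with $t=0.1$ and a recoil tracker, as we do. Its published simulation finds that photon-induced backgrounds are fully rejected for at least $2\times10^{14}$ electrons, with a recoil momentum below 2.4~GeV~\cite{LDMX}. The study includes photonuclear reactions and muon pair production, in both the radiator and the calorimeter. That exposure corresponds to $N_\gamma=1.2\times10^{12}$ in our normalization, so these processes contribute $b\lesssim2\times10^{-12}$.

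\section{Possible new experiments}
\label{sec:layout}

The layout has five parts, listed along the beam.
\begin{enumerate}
\item At $z=0$, individually tracked electrons strike the radiator within a radius $r_s=3$~mm. A spectrometer enclosed by calorimeters measures the recoil electron and bends charged particles off the axis. The photon line is evacuated from here on.
\item At $z=10$~m, a calorimeter with a knife-edged hole of radius $r_1=8$~mm defines the photon beam.
\item From 10 to 20~m runs a guard channel with instrumented walls and radius $r_2=20$~mm. It lies in a sweeping field of $1.5~{\rm T}\times E_0/(100~{\rm GeV})$.
\item From 20 to 30~m stands the conversion magnet, with clear radius $R=50$~mm.
\item Electromagnetic and hadronic calorimeters close the bore.
\end{enumerate}
A signal event has one beam electron, one recoil electron in the tagging window, and no other activity.

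The CAST bore has a radius of only 21.5~mm, so we assume a wider magnet with the same $B$ and $L$. For scale, two HL-LHC separation dipoles provide 70~T\,m in a coil aperture of 150~mm diameter~\cite{HLLHC}. The BabyIAXO magnet (2~T, 10~m), also considered in Ref.~\cite{PASSAT}, is wide enough as designed.

Table~\ref{tab:beams} lists three beams. SPS is about ten times the NA64 sample used above. LESA-I and LESA-II, named after the SLAC beam line, are the simulated and the planned LDMX exposures~\cite{LDMX}. In each case $N_e$ counts electrons that are resolved in time and fall inside the spot. Our spot is much smaller than that of LDMX, so LESA-II would need radiation-hard detectors and several years of running.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
\hline\hline
 & SPS & LESA-I & LESA-II\\
\hline
$E_0$ [GeV] & 100 & 8 & 8\\
$N_e$ & $10^{13}$ & $2\times10^{14}$ & $10^{16}$\\
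$[y_1,y_2]$ & $[0.5,0.95]$ & $[0.7,0.95]$ & $[0.7,0.95]$\\
$\int\varphi\,dy$ & 0.582 & 0.280 & 0.280\\
$N_\gamma$ & $1.21\times10^{11}$ & $1.17\times10^{12}$ & $5.83\times10^{13}$\\
$\langle E\rangle$ [GeV] & 70.3 & 6.56 & 6.56\\
$E_*$ [GeV] & 66.7 & 6.49 & 6.49\\
$m_c$ [eV] & 75.4 & 23.5 & 23.5\\
\hline\hline
\end{tabular}
\caption{\label{tab:beams} Benchmark beams, for $t=0.1$, $\epsilon=0.5$ and $L=9.26$~m. The scales $E_*$ and $m_c$ are defined in Eq.~\eqref{eq:x}.}
\end{table}

The acceptance is lowest at 8~GeV, where the multiple-scattering angle of the full radiator is 0.49~mrad per plane~\cite{PDG}. We add 1.5~mm per plane for the spot, and allow 0.14~mrad for the beam divergence and the emission angle. A photon emitted at fractional depth $u$ then has a variance $\sigma^2\simeq(4.2+24u)~{\rm mm}^2$ per plane at $z=10$~m. In the Gaussian approximation it is accepted with probability $1-e^{-r_1^2/2\sigma^2}$.

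This probability decreases with $u$ and equals 0.96, 0.86, 0.76 and 0.68 at $u=\frac14,\frac12,\frac34,1$. Its average therefore exceeds 0.8. We assume $\epsilon=0.5$ for all beams, which leaves a factor of about 0.6 for tracking and veto losses. The loss from additional radiation is already in Eq.~\eqref{eq:Ng}.

\section{Experimental Sensitivities}

\subsection{Required number of events}

As in PASSAT, the background is measured in a control run with the conversion magnet off. We give each run $N_e$ electrons. Sharing $N_e$ between the two would raise our values of $g$ by at most $\sqrt2$.

The upstream fields also contribute to $\tilde{\mathbf B}$. Their interference with the conversion magnet cancels if its current is reversed for half of the signal run. Their own contribution is common to both runs and drops out of the mean difference. We neglect its effect on the fluctuations.

Let the counts $n_{\rm on}$ and $n_{\rm off}$ be Poisson variables with means $N_S+N_B$ and $N_B$. Without a signal, $n_{\rm on}\le n_{\rm off}$ occurs at least half of the time. With a signal, Markov's inequality for $e^{\lambda(n_{\rm off}-n_{\rm on})}$ gives, for any $\lambda>0$,
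\begin{multline}
\Pr(n_{\rm on}\le n_{\rm off})\\
\le\exp\!\left[N_B(e^\lambda-1)+(N_S+N_B)(e^{-\lambda}-1)\right].
\end{multline}
The infimum over $\lambda$ is $\exp[-(\sqrt{N_S+N_B}-\sqrt{N_B})^2]$. Setting it equal to 0.1, we find that the median background-only experiment excludes at 90\% C.L. every $N_S$ above
\begin{equation}
s=\ln10+2\sqrt{bN_\gamma\ln10}.
\label{eq:s}
\end{equation}
This is the usual 2.3 events at $b=0$. At large $N_B$ it is more conservative than the Gaussian estimate.

\subsection{Reach in closed form}

Let $h(v)=\sinc^2\sqrt v$ for $v\le\pi^2$, and $h(v)=0$ beyond. On $[0,\pi^2]$, Euler's formula gives $h(v)=\prod_{j\ge1}(1-v/j^2\pi^2)^2$. A product of non-negative, decreasing, convex functions has the same three properties. Since $h(\pi^2)=0$, the function $h$ is convex on the whole half-line.

Now $\sinc^2\sqrt v\ge h(v)$ everywhere. Jensen's inequality with $v=(qL/2n)^2$ therefore gives
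\begin{equation}
\Big\langle\sinc^2\frac{qL}{2n}\Big\rangle\ge\sinc^2x\qquad(x<\pi),
\end{equation}
where
\begin{equation}
x=\frac{m_a^2}{n\,m_c^2},\quad m_c^2=\frac{4E_*}{L},\quad E_*=\langle E^{-2}\rangle^{-1/2}.
\label{eq:x}
\end{equation}
By Eqs.~\eqref{eq:NS} and \eqref{eq:Pn}, we have $N_S\ge s$ whenever $g$ exceeds
\begin{equation}
g_n(m_a)=g_0\,\sqrt n\,\frac{x}{\sin x},\qquad
g_0=\frac{1}{BL}\sqrt{\frac{8s}{N_\gamma}}.
\label{eq:reach}
\end{equation}
Since $x/\sin x$ increases, a single configuration reaches $g_n(M)$ at every mass $m_a\le M$.

\subsection{Comparison with the best possible magnet}

Fourier methods for ALP conversion are developed in Ref.~\cite{Marsh}, and the following sum rule is the analogue of the area law for dielectric haloscopes~\cite{Millar}. Consider any field with $\int B_\perp^2dz=W$. Because the field is real, Parseval's identity reads $\int_0^\infty|\tilde{\mathbf B}|^2dq=\pi W$. Using $dm_a^2=2E\,dq$ in Eq.~\eqref{eq:NS},
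\begin{equation}
\int_0^{M^2}N_S\,dm_a^2\le\frac\pi4\,g^2N_\gamma\langle E\rangle W .
\end{equation}
A magnet can thus give $N_S\ge s$ for all $m_a\le M$ only if
\begin{equation}
g^2\ge g_{\min}^2=\frac{4sM^2}{\pi N_\gamma\langle E\rangle W}.
\end{equation}
The coded magnet has $W=B^2L$. Inserting $nx=M^2L/4E_*$ in Eq.~\eqref{eq:reach} gives
\begin{equation}
\frac{g_n^2(M)}{g_{\min}^2}=\frac\pi2\,\frac{\langle E\rangle}{E_*}\,\frac{x}{\sin^2x}.
\end{equation}
For any $M^2\ge\pi m_c^2/4$, some $n\in\{1,2,4,\dots\}$ puts $x$ in $[\pi/4,\pi/2]$. There $\sin^2x$ is concave and lies above its chord $2x/\pi$. Hence
\begin{equation}
g_n(M)\le\frac\pi2\sqrt{\frac{\langle E\rangle}{E_*}}\;g_{\min}.
\label{eq:opt}
\end{equation}
The factor is 1.58 for LESA and 1.61 for SPS. No periodic, chirped or other profile with the same $W$ can improve the uniform reach by more than this. The same holds for a scan that adds the counts from several profiles, because the sum rule is linear in the exposure.

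\section{Considerations on background}

Section~\ref{sec:past} covers false tags and photons missed by a calorimeter. Processes with neutrinos are negligible at 8~GeV up to about $10^{17}$ electrons~\cite{LDMX}. The new danger is that a photon, or its products, ends in the passive body of the conversion magnet. We give the geometrical protections first, and then order-of-magnitude estimates of what evades them.

\emph{Direct photons.} A straight line with transverse positions $\mathbf r$ and $\mathbf r'$ at two stations 10~m apart is at $2\mathbf r'-\mathbf r$ after another 10~m. Photons that come from the spot and pass the defining hole stay within $2r_1+r_s=19~{\rm mm}<r_2$ up to $z=20$~m. They never touch the guard.

\emph{Scattered photons.} Any straight line through both the defining hole and the guard exit stays within $2r_2+r_1=48~{\rm mm}<R$ up to $z=30$~m. A photon deflected at or before the defining edge therefore meets the guard or the final calorimeter before it can meet the magnet.

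\emph{Charged particles.} Their radius of curvature in the guard channel is at most $\rho=222$~m. The sagitta over 10~m is at least $(10~{\rm m})^2/8\rho=56$~mm, which exceeds the 40~mm diameter. Pairs made in windows, trackers or the defining edge cannot pass the guard without hitting it.

\emph{Double edge scattering.} A photon can still reach the magnet body if it is deflected without a signal at both edges. We expect Delbr\"uck scattering to dominate such deflections. Its cross section is of order $(Z\alpha)^4r_e^2$~\cite{Delbruck}, or 7~mb in tungsten, against 35~b for pair production. The ratio is $f\simeq2\times10^{-4}$.

The scattered photon escapes only from a thin skin. Its depth is the 4.5~mm attenuation length times an angle of a few mrad, and we take the generous value $w=0.1$~mm. A round Gaussian beam of any width has a radial probability density of at most $2/(er)$ at radius $r$. Using this as a guide at both edges,
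\begin{equation}
b_{\rm edge}\sim\frac{2wf}{e\,r_1}\cdot\frac{2wf}{e\,r_2}\sim10^{-12}.
\end{equation}
This estimate assumes that pair production at the instrumented edges is vetoed. It is the one most in need of a full simulation.

\emph{Losses inside the bore.} The pair-production cross section of N$_2$ is $9.5\times10^{-25}~{\rm cm}^2$. At a density of $2.5\times10^6~{\rm cm}^{-3}$, or $10^{-10}$~mbar at room temperature, 10~m of gas gives $b\simeq2\times10^{-15}$. Pair creation by the field is suppressed by $e^{-8/3\chi}$, with $\chi=(E/m_e)(B/4.4\times10^9~{\rm T})<4\times10^{-4}$. Photon splitting leaves the energy in the beam.

We adopt $b=10^{-12}$ as the baseline for LESA and $b=10^{-10}$ for SPS. Both are design assumptions. The leading contributions occur upstream, involve neutral particles, or arise in the calorimeters. They should not depend on the conversion field, provided the detectors are shielded from it.

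The subtraction needs the two runs to have equal backgrounds to well within $s/N_B$. For LESA-II this ratio is 44\% at $b=10^{-12}$, 4\% at $10^{-10}$ and 0.4\% at $10^{-8}$. If no subtraction is trusted and every candidate is treated as signal, Eq.~\eqref{eq:741} gives $g\simeq\sqrt{b/741}\igev$ at large $N_B$. This is still below $10^{-6}\igev$ for $b<7\times10^{-10}$.

\section{Results}

Table~\ref{tab:g0} gives the low-mass reach as a function of $b$. As an example, LESA-II at its baseline has $N_B=58$ and $s=25.5$, so that
\begin{equation}
g_0=\frac{1}{77.0~{\rm GeV}}\sqrt{\frac{8\times25.5}{5.83\times10^{13}}}=2.4\times10^{-8}\igev .
\end{equation}
Once background dominates, $g_0$ grows only as $b^{1/4}$. With the BabyIAXO magnet all entries are larger by a factor of 3.9, and this example becomes $9.4\times10^{-8}\igev$.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
\hline\hline
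$b$ & SPS & LESA-I & LESA-II\\
\hline
0 & 16 & 5.2 & 0.73\\
$10^{-12}$ & 19 & \textbf{8.0} & \textbf{2.4}\\
$10^{-10}$ & \textbf{38} & 20 & 7.4\\
$10^{-8}$ & 110 & 62 & 23\\
\hline\hline
\end{tabular}
\caption{\label{tab:g0} Projected 90\% C.L. reach $g_0$, in units of $10^{-8}\igev$. Baselines are in bold. In these units PASSAT reaches 400 at CERN~\cite{PASSAT} and about 100 at DUNE~\cite{DUNE}, and the SACLA limit is 650~\cite{SACLA}.}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
\hline\hline
$M$ [eV] & SPS & LESA-I & LESA-II\\
\hline
10 & 38 (1) & 8.1 (1) & 2.4 (1)\\
50 & 39 (1) & 20 (4) & 6.1 (4)\\
100 & 68 (1) & 40 (16) & 12 (16)\\
300 & 180 (16) & -- & --\\
\hline\hline
\end{tabular}
\caption{\label{tab:mass} Coupling reached at every $m_a\le M$ with one magnet configuration, in units of $10^{-8}\igev$, for the baseline backgrounds. The number of cells is in parentheses.}
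\end{table}

Table~\ref{tab:mass} gives the mass dependence from Eq.~\eqref{eq:reach}. We stop at $n=16$, where the 58~cm cells are still long compared with the bore. To model fringe fields, smear each cell with a symmetric non-negative kernel of r.m.s.\ width $\sigma_f$. Since $\cos\theta\ge1-\theta^2/2$, this multiplies $\tilde\beta$ in Eq.~\eqref{eq:Pgen} by at least $1-q^2\sigma_f^2/2$. For $\sigma_f=7$~cm the entries change by about 5\% at most.

At low mass, LESA-II improves on the original PASSAT projection by a factor of 160, and on the DUNE version by about 40. At 100~eV the factors are 33 and 8, even if both proposals are credited with their low-mass reach. LESA-I needs only the exposure for which LDMX has simulated its veto, and it also improves on both up to 100~eV. SPS stays below $4\times10^{-6}\igev$ out to 300~eV.

Regeneration with the same magnets would be much harder. With two uniform dipoles and $N_{\rm LSW}$ unpolarized photons, the coherent signal is $2N_{\rm LSW}P_1^2$. Obtaining 2.3 events at $P_1=s/N_\gamma$ takes $N_{\rm LSW}=1.15\,(N_\gamma/s)^2$. To match LESA-II this is $6\times10^{24}$ photons of 6.6~GeV, or 200~MW-years of photon beam.

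The ILC proposal~\cite{ILC} does have $10^{25}$ photons, with typical energy $\omega=7$ or 16~MeV, and its magnets are hundreds to thousands of times longer than ours. Where it can be phase matched it is comparable to or stronger than MAGPIE, and we claim no improvement on it there. Matching requires poles of length $2\pi\omega/m_a^2$, which is 1~cm at 30 or 45~eV. At 100~eV the poles would be only 1--2~mm long. A field alternating that quickly dies away within a millimetre of the pole faces and cannot fill the beam aperture. Our gain over all the proposals known to us therefore starts at about 50~eV.

Finally, the KSVZ axion has $g=\kappa m_a$, with $\kappa=3.9\times10^{-10}\igev/{\rm eV}$~\cite{KSVZ}. By Eq.~\eqref{eq:reach} this line is reached when
\begin{equation}
\frac{\sin x}{\sqrt x}\ge\frac{g_0}{\kappa m_c},
\end{equation}
for any $n$. The left side never exceeds 0.852, and our baselines fall short of the line. A background-free LESA-II would have 0.80 on the right side and would just reach it, for $m_a\simeq21$--29~eV at $n=1$. With the 20~T field contemplated in Ref.~\cite{PASSAT}, the right side drops to 0.33, and the condition holds for $0.113\le x\le2.57$. Background-free runs with $n=1$ and $n=16$ would then cover about 8--150~eV, for hard-edged cells.

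\section{Conclusions and discussion}

Counting tagged photons that vanish in a magnet removes one of the two rare transitions on which PASSAT and LSW experiments rely. With the LDMX exposure and a CAST-strength dipole, the projected reach is $2.4\times10^{-8}\igev$ up to 10~eV and $1.2\times10^{-7}\igev$ up to 100~eV. The coded magnet needs no scan, and Eq.~\eqref{eq:opt} shows that other field profiles can do little better.

A signal could be checked in several ways. It must scale as $B^2$, and at low mass it must fall by exactly a factor of $n$ when the magnet is coded. Near the coherence limit, its dependence on the tagged energy measures $m_a$.

The reach formula and the optimality bound follow from Eq.~\eqref{eq:NS} without further approximation. The numerical projections also depend on the assumed efficiency, exposure and false-disappearance probability. Establishing those requires a detector simulation and a beam test. The test can be done before any conversion magnet is installed, since a passive tube of the same bore reproduces the leading backgrounds.

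All the couplings discussed here lie above the stellar bound. As with PASSAT, the purpose is to test them without assumptions about how ALPs behave inside stars.

\end{document}
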